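\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Ex}{\mathbb E}
\newcommand{\W}{\mathcal W}\newcommand{\Kc}{\mathcal K}\newcommand{\Lc}{\mathcal L}
\newcommand{\dd}{\mathbf d}
\newenvironment{claim}[1]{\medskip\noindent{\bf #1.}\ \it}{\par\medskip}

\begin{document}
\title{The Pascal automorphism is not of local rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Pascal adic transformation is not of local rank one, and so has infinite rank, for each of its nonatomic ergodic measures. This answers a question of M\'ela and Petersen.
\end{abstract}
\maketitle

\section*{\S0 Introduction}

An invertible, probability preserving transformation is of {\it local rank one} (see [F1]) if there is $a>0$ with the following property. For each finite partition $P$ and each $\epsilon>0$, there is a Rokhlin tower of measure at least $a$, with its levels labelled by atoms of $P$, so that the points of the tower lying outside the atom which labels their level have total measure less than $\epsilon$. For ergodic transformations,
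$$\text{rank one}\Rightarrow\text{finite rank}\Rightarrow\text{local rank one}\Rightarrow\text{loosely Bernoulli}.$$

The {\it Pascal automorphism} acts on $\Omega=\{0,1\}^{\mathbb N}$, off a countable set, by
$$T(0^k1^l10y)=1^l0^k01y\qquad(k,l\ge0).$$
It occurs in [HIK] and was defined as an adic transformation in [V]. Its nonatomic ergodic measures are the Bernoulli measures $\mu_p$, $0<p<1$, where $p$ is the probability of the symbol $0$.

Janvresse and de la Rue [JR] proved that $T$ is loosely Bernoulli. M\'ela and Petersen [MP] asked whether it has any of the three stronger properties, and the question is raised again in [JRV, \S4.3.2]. To our knowledge none of the three has been decided for any $p$.

\begin{claim}{Theorem}
For every $0<p<1$, the system $(\Omega,\mu_p,T)$ is not of local rank one. In particular, its rank is infinite.
\end{claim}

The starting point is the method of Aaronson and Sarig [AS]. They estimate the ergodic sums of a random walk adic transformation by splitting an orbit into fibres of the shift and counting in each fibre with the local limit theorem. The counts follow a Gaussian profile, which produces their exponential $\chi^2$ law. For the transformation of [HIK] these counts are binomial coefficients, that is, the lengths of the blocks of $T$.

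We use both halves of the method. By the local limit theorem, at time scale $H$ the space is shared among about $\sqrt{\log H}$ blocks, whose lengths are spread along a Gaussian profile. One large tower would contain a positive proportion of these blocks. This forces the Fourier transform of a block to concentrate on widely separated frequencies. Block splitting, applied to twisted sums, shows that such concentration is impossible.

Block splitting is set up in \S1 and block lengths are studied in \S2. The arithmetic is in \S3. The theorem is proved in \S4 and applied in \S5.

Several other ideas are borrowed. The repeated block in (1) is the ``kink lemma'' of [MP]. Multiples of binomial coefficients modulo one were studied in [AP]. Lemma 3.1 is an Erd\H os--Kahane argument ([E], [K]); such arguments were applied to twisted ergodic sums in [BS]. The fifth power identity in Lemma 3.2 is related to the dilation argument of [KS], and Lemma 3.4 uses an integral Hankel determinant in the manner of P\'olya and Pisot.

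\section*{\S1 Blocks and block splitting}

We put $q=1-p$, $\beta=\frac14\min(p,q)$, $\mu=\mu_p$ and $e(t)=e^{2\pi it}$, and write $\|t\|$ for the distance from $t$ to $\Z$. The letter $K$ denotes large constants which may change from line to line. They may depend on $p$ and on parameters declared fixed, but never on $L$, $H$, $r$ or $\theta$.

\subsection*{The Pascal graph}
A {\it vertex} is a point $v=(i,j)\in\Z_+^2$. Its {\it level} is $|v|=i+j$, and we set
$$C(v)=\binom{i+j}{i},\qquad \alpha(v)=\frac i{i+j}.$$
A vertex $u\le v$ (coordinatewise) is an {\it ancestor} of $v$, at {\it depth} $|v|-|u|$. The two parents of $v$ satisfy
$$C(i-1,j)=\alpha(v)C(v),\qquad C(i,j-1)=(1-\alpha(v))C(v).$$
Let $\Kc=\{v:2\beta\le\alpha(v)\le1-2\beta\}$. In and near $\Kc$, at high levels, both ratios lie in $[\beta,1-\beta]$.

\subsection*{Blocks}
A point $x$ {\it passes through} $(i,j)$ if its first $i+j$ symbols are $i$ zeros and $j$ ones. The $C(v)$ points which pass through $v$ and agree with $x$ beyond coordinate $|v|$ form a segment of a $T$-orbit, the {\it $v$-block} of $x$. Those whose $|v|$-th symbol is $0$ come first.

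Let $(\varepsilon_t)_{t\ge0}$ be the Rudin--Shapiro sequence of signs. By [R], $|\sum_{t<k}\varepsilon_te(\theta t)|\le5\sqrt k$ for all $k$ and $\theta$. Given $L$, define $f_L(x)=\varepsilon_t$, where $t$ is the position of $x$ in its block of level $L$. This function depends only on $x_1,\dots,x_L$.

For $|v|\ge L$, the values of $f_L$ along any $v$-block form the same word $B(v)$. For $|v|>L$ we have $B(i,j)=B(i-1,j)B(i,j-1)$. So for $|v|\ge L+2$,
\begin{equation}
B(v)=B(v-(2,0))\,B(u)\,B(u)\,B(v-(0,2)),\qquad u=v-(1,1),
\end{equation}
where words indexed by non-vertices are empty. Put
$$F_v(\theta)=\sum_{0\le t<C(v)}B(v)_t\,e(\theta t),\qquad A_v=F_v/C(v).$$
Then $\int_{\mathbb T}|F_v|^2=C(v)$, and
\begin{equation}
|A_v|^2\le 50/C(v)\quad\text{if }|v|\in\{L,L+1\}.
\end{equation}

\subsection*{Block splitting}
The {\it descending chain} from $v$ is the Markov chain $w_{|v|}=v,\ w_{|v|-1},\dots$ which moves from $w$ to its parent $u$ with probability $C(u)/C(w)$. Thus $w_r$ has level $r$. We call a level {\it even} if it has the parity of $|v|$.

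The chain has a {\it kink} at $u$ if $w_{r+2}=u+(1,1)$ and $w_r=u$ for an even level $r$. For a frequency $\theta$, let $\Pi_r$ be the product of $|\cos\pi\theta C(u)|$ over the kinks at levels $\ge r$.

For even $N$, we call $w$ {\it $(N,c)$-costly for $\theta$} if the chain started at $w$ has $\Ex\,\Pi_{|w|-N}\le1-c$.

\begin{claim}{Lemma 1.1}
{\rm(i)} If $\tau$ is a stopping time with values in the even levels $\ge L$, then $|A_v(\theta)|\le\Ex\big(\Pi_\tau|A_{w_\tau}(\theta)|\big)$.

{\rm(ii)} Let $r_1,r_2,\dots\ge r+N$ be even levels, at least $N$ apart. If $G$ is the event that at least $J$ of the $w_{r_k}$ are $(N,c)$-costly for $\theta$, then $\Ex(\Pi_r1_G)\le(1-c)^J$.
\end{claim}
\begin{proof}
In (1), the two copies of $B(u)$ contribute a term of modulus $2C(u)|\cos\pi\theta C(u)||A_u|$ to $F_v$. Hence $\Pi_r|A_{w_r}|$ is a submartingale as $r$ descends through the even levels, which gives (i).

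For (ii), take the kink factors in the $N$ steps below $r_k$, and divide their product by $1-c$ if $w_{r_k}$ is costly. The result has conditional expectation at most $1$. Now multiply over $k$.
\end{proof}

The next lemma is Gallagher's form of the large sieve [G].

\begin{claim}{Lemma 1.2}
If $\Theta\subset\mathbb T$ meets each arc of length $1/C(w)$ in a set of measure at most $\delta$, then $\int_\Theta|A_w|^2\le14\delta$.
\end{claim}
\begin{proof}
On such an arc $I$ we have $\sup_I|F_w|^2\le C(w)\int_I|F_w|^2+2\int_I|F_wF_w'|$. By Parseval's identity, the sum of these suprema over a partition of $\mathbb T$ is at most $(1+4\pi)C(w)^2$.
\end{proof}

\section*{\S2 Limit theory for block lengths}

Let $\lambda=(\log\frac1p,\log\frac1q)$. For a large time scale $H$, define the real number $n$ by $n\langle\lambda,(p,q)\rangle=\log H$. For fixed $M\ge1$ put
$$\W_M=\W_M(H)=\{v:\ |\log(C(v)/H)|\le M,\ \ \mathrm{dist}(v,n(p,q))\le M\sqrt n\}.$$

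\begin{claim}{Lemma 2.1}
{\rm(i)} At most $K\delta n$ vertices $v\in\W_M$ have $\alpha(v)$ in a given interval of length $\delta\ge1/n$. In particular $\#\W_M\le K\sqrt n$.

{\rm(ii)} For $v\in\W_M$, the points passing through $v$ have measure at most $K/\sqrt n$.

{\rm(iii)} Given $\delta>0$ there is $M$ so that, for large $H$, all points outside a set of measure $\delta$ pass through some $v\in\W_M$ with $H\le C(v)\le H/\beta$.
\end{claim}
\begin{proof}
Near $\W_M$, raising either coordinate by one multiplies $C$ by at least $1/(1-\beta)$. So each $j$ occurs in at most $K$ vertices of $\W_M$. Moreover, if $(i,j),(i',j')\in\W_M$ and $j'-j\ge K$, then $i'<i$, so that $\alpha(i,j)-\alpha(i',j')\ge(j'-j)/(Kn)$. This proves (i).

Part (ii) is the local limit theorem for the binomial law.

For (iii), Kolmogorov's inequality shows that, off a set of measure $\delta$, the vertex of $x$ at each level $r\le2n$ is within $O_\delta(\sqrt n)$ of $r(p,q)$. For $r\ge n/2$, Stirling's formula then gives $\log C=(r/n)\log H+O_\delta(\sqrt n)$ there. Take the first vertex of $x$ with $C\ge H$.
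\end{proof}

By Dirichlet's theorem there is $\dd=(d_1,d_2)\in\Z^2\setminus\{0\}$ with Euclidean norm $|\dd|\le Kn^{1/10}$ and with $|\langle\lambda,\dd\rangle|\le Kn^{-1/10}$. Define $\ell$ by
$$1/\ell=|\langle\lambda,\dd\rangle|+|\dd|/\sqrt n .$$
Then $\ell\ge n^{1/10}/K$ and $\ell|\dd|\le\sqrt n$. We extend $C$ to real arguments by the gamma function.

\begin{claim}{Lemma 2.2 (Gaussian profile)}
Uniformly for $u\in\W_M$ and $|s|\le1$,
$$\log\frac{C(u+s\ell\dd)}{C(u)}=a_1s-a_2s^2+o(1),\qquad 1/K\le|a_1|+|a_2|\le K,$$
where $a_1,a_2$ do not depend on $s$. Each derivative in $s$ of the error is also $o(1)$.
\end{claim}
\begin{proof}
We use Stirling's formula. The gradient of $\log C$ at $u=(i,j)$ is $\lambda+O(n^{-1/2})$. Its second derivative along $\dd$ is
$$-\frac{(d_1j-d_2i)^2}{ij(i+j)}+O(|\dd|^2/n^2),$$
which is of exact order $|\dd|^2/n$ because $d_1d_2<0$. Its $k$-th derivative along $\dd$ is $O(|\dd|^k/n^{k-1})$ for $k\ge3$.

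So, with $y=\ell|\dd|/\sqrt n\le1$, we have $|a_1|=1-y+O(y)$ and $a_2\asymp y^2$. The lemma follows.
\end{proof}

\begin{claim}{Lemma 2.3 (Equidistribution)}
Fix $M$, $A$ and $\kappa,\eta\in(0,1)$. There is $\Lambda\ge1$ so that, for large $H$, if $u\in\W_M$, $y\in\mathbb R$ and $\Lambda\le|\xi|H\le n^A$, then
$$\#\{0\le t<\kappa\ell:\ \|\xi C(u+t\dd)-y\|\le2\eta\}\le5\eta\kappa\ell .$$
\end{claim}
\begin{proof}
By the Erd\H os--Tur\'an inequality, it suffices to show the following for each fixed integer $k\ne0$ and each $\delta>0$. If $\Lambda$ and $H$ are large and $\varphi(t)=k\xi C(u+t\dd)$, then $\sum_{t<\kappa\ell}e(\varphi(t))$ has modulus at most $2\delta\ell$.

Put $Y=|k\xi|C(u)$ and let $j\ge2$ be least with $Y\le\ell^{j-1/2}$. Then $j$ is bounded. The $j$-th derivative of $\exp(a_1s-a_2s^2)$ is that function times a polynomial from a compact family of nonzero polynomials of degree at most $j$. By Lemma 2.2, after removing at most $j$ intervals of total length $\delta\ell$, we have $|\varphi^{(j)}|\asymp_\delta Y\ell^{-j}$.

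On each remaining interval, van der Corput's estimate [T, Theorems 5.9, 5.11, 5.13] bounds the sum by a constant times
$$\ell\,(Y\ell^{-j})^{1/(2^j-2)}+\ell^{1-2^{2-j}}(Y\ell^{-j})^{-1/(2^j-2)}.$$
For $j=2$ this is $Y^{1/2}+\ell Y^{-1/2}$, which is small compared with $\ell$ for large $\Lambda$ and $H$. For $j\ge3$ it is $o(\ell)$, since $\ell^{-3/2}\le Y\ell^{-j}\le\ell^{-1/2}$.
\end{proof}

\section*{\S3 Binomial multiples modulo one}

This section shows that two frequencies $\theta,\theta'$ cannot both avoid costly vertices just above the level at which $|\theta-\theta'|C$ reaches $1$. We prove two versions. The first uses about $\log n$ levels and holds for most paths. The second uses more levels but is deterministic.

\subsection*{Short stretches}
Let $m=\lceil\beta^{-1}\log n\rceil$, and let $\epsilon_1,c_1>0$ be small constants. Put $J_1=c_1\log n$. Consider the chain from $v\in\W_M$ and an even level $r$ with $4m\le|v|-r\le n^{1/20}$. Write
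$$U_t=C(w_{r+4t}-(2,2)),\qquad V_t=C(w_{r+4t}-(3,1))\qquad(1\le t\le m).$$
We call $r$ {\it resonant} if there is $\xi$ with $1\le\xi C(w_r)\le\beta^{-2}$ such that $\|\xi U_t\|,\|\xi V_t\|\le2\epsilon_1$ for all but at most $2J_1$ values of $t$.

\begin{claim}{Lemma 3.1}
One can choose $\epsilon_1,c_1$ so that the following holds for large $H$. For all $v\in\W_M$ with at most $n^{0.49}$ exceptions, the probability that some level is resonant is at most $n^{-1/8}$.
\end{claim}
\begin{proof}
Fix the depth $|v|-r$ and the sequence of the $4m$ steps just above level $r$. We count the $v$ for which these steps can make $r$ resonant.

Put $\alpha=\alpha(v)=p+O(n^{-1/2})$. At every vertex involved, the function $\alpha(\cdot)$ equals $\alpha+O(n^{-19/20})$. So, up to factors $1+O(n^{-19/20})$,
$$\frac{V_t}{U_t}=\frac{\alpha}{1-\alpha},\qquad\frac{U_{t+1}}{U_t}=\alpha^{-k}(1-\alpha)^{-l},\qquad (k,l)=w_{r+4t+4}-w_{r+4t}.$$
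There is therefore $t_*\le m$, depending only on the steps, with $\xi U_{t_*}\asymp n^{3/4}$. For $t<t_*$ we have
$$\xi(U_{t+1},V_{t+1})=\Psi_t(\xi U_t,\xi V_t)+o(1),$$
where $\Psi_t$ depends only on $(k,l)$. The map $\Psi_t$ is smooth and homogeneous of degree one on a closed sector. We extend it to a Lipschitz map of $\mathbb R^2$.

Let $Z_t\in\Z^2$ be nearest to $\xi(U_t,V_t)$. There are at most $K$ choices for $Z_1$, and at most $K$ choices for $Z_{t+1}$ given $Z_t$. Suppose that $\epsilon_1$ is small and that both $t$ and $t+1$ satisfy the condition in the definition of resonance. Then $Z_{t+1}$ is the lattice point nearest to $\Psi_t(Z_t)$.

It follows that $Z_{t_*}$ has at most $K\sum_{k\le4J_1}\binom mkK^k$ possible values. This is at most $n^{1/20}$ if $c_1$ is small. Each value determines $\alpha$ up to $O(n^{-3/4})$. By Lemma 2.1(i), there are at most $Kn^{3/10}$ possible $v$.

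For every $v$, the probability of the given steps is at most twice their probability under independent $(p,q)$ trials. Summing over steps and depths, we get
$$\sum_{v\in\W_M}\mathbb P_v(\text{some level is resonant})\le Kn^{0.35}.$$
Markov's inequality completes the proof.
\end{proof}

We fix $\epsilon_1$ and $c_1$ from now on. From $w\in\Kc$, the chain has a kink at $w-(2,2)$ with probability bounded below, and likewise at $w-(3,1)$. So there is $c_2>0$ such that, if $w\in\Kc$ has high level and is not $(4,c_2)$-costly for $\theta$, then
\begin{equation}
\|\theta C(w-(2,2))\|\le\epsilon_1,\qquad\|\theta C(w-(3,1))\|\le\epsilon_1 .
\end{equation}

\subsection*{Rationality}
Fix $\gamma\in(0,1/60]$ for the rest of this section. In the remaining lemmas $r$ is large and $\theta$ is real.

\begin{claim}{Lemma 3.2}
There is $\epsilon_2>0$ with the following property. Let $Q\subset[\beta r,3r]^2$ be a lattice square of side $s\ge r^{\gamma/2}$ on which $\|\theta C\|\le2\epsilon_2$. Then there are $\rho\in\mathbb Q$ and a subsquare of side at least $s/5$ on which $\rho C$ is the integer nearest to $\theta C$.
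\end{claim}
\begin{proof}
For an array $g$, put $Xg(i,j)=g(i-1,j)$ and $Yg(i,j)=g(i,j-1)$. Call $g$ {\it Pascal} if $g=(X+Y)g$ wherever this makes sense. Set
$$\Delta=1-XY,\qquad\Lc=iY-jX,\qquad\Gamma=XY(Y-X).$$
Direct computation gives $\Lc C=0$, $X\Lc=\Lc X-XY$ and $Y\Lc=\Lc Y+XY$. Hence $\Lc$ preserves Pascal arrays, and
\begin{equation}
\Delta^t\Lc=\Lc\Delta^t+t\,\Gamma\Delta^{t-1}.
\end{equation}
Each application of these operators shrinks the domain by a bounded margin. We do this only $O(\log r)$ times.

Write $\theta C=z+y$ with $z$ integral and $|y|\le2\epsilon_2<1/3$. Both $z$ and $y$ are Pascal on $Q$. So $g=\Lc z=-\Lc y$ is an integral Pascal array with $|g|\le2r$.

{\it Step 1: $g$ has bounded degree.} Expanding $(X+Y)^5$ shows that
$$5XY\Delta=1-X^5-Y^5$$
on Pascal arrays. So $\Delta$ contracts their supremum norm by the factor $3/5$. As $g$ is integral, $\Delta^kg=0$ for some $k=O(\log r)$.

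Thus $g$ is an integer valued polynomial of degree $t<k$ along each diagonal. Consider a diagonal which meets the central subsquare $Q'$ of side $s/2$. If $t\ge1$, the $t$-th difference with step $\lfloor s/4k\rfloor$ has modulus at least $\lfloor s/4k\rfloor^t$ and at most $2^{t+1}r$. Hence $t\le t_0$, where $t_0$ depends only on $\gamma$. So $\Delta^{t_0+1}g=0$ on $Q'$.

{\it Step 2: lowering the degree.} A Pascal array $h$ with $\Delta h=0$ has the form $h(i-j)$, where $h(k)=h(k-1)+h(k+1)$. It has period $6$ in $i-j$, and it extends to $\Z^2$. On such arrays $\Gamma^2=-3$.

For integral such $h$ and $1\le t\le t_0$, there is an integral Pascal array $\zeta$ on $\Z^2$ with $\Delta^{t-1}\zeta=h$. To see this, note that $Y=1-X$ and $\Delta=1-X+X^2$ on Pascal arrays. Solve $(1-X+X^2)^{t-1}\zeta=h$ on the line $j=0$ with zero initial data. The solution is integral and is annihilated by $(1-X+X^2)^t$. On such sequences $1-X$ is invertible over $\Z$, so we may put $\zeta(\cdot,j)=(1-X)^{-j}\zeta(\cdot,0)$. The eigenvalues of $X$ and $1-X$ here are sixth roots of unity. Therefore $|\zeta|\le r^K\max|h|$ on $Q$.

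Now suppose that $g'$ is integral and Pascal, and that $\Delta^{t+1}g'=0$ with $t\ge1$. Choose $\zeta$ with $\Delta^{t-1}\zeta=-\Gamma\Delta^tg'$. By (4), $\Delta^t(3t\,g'-\Lc\zeta)=0$.

Apply this for $t=t_0,\dots,1$, starting from $g$, and let $m_0=3^{t_0}t_0!$. We obtain an integral Pascal array $\zeta$, bounded by $r^K$ on $Q$, such that
$$h=\Lc(m_0z-\zeta)$$
is bounded by $r^K$ and satisfies $\Delta h=0$ on $Q'$, up to a bounded margin.

{\it Step 3: $h=0$.} Let $d\le s/20$ be prime to $6$. Then $Q'$ contains points of $d\Z^2$ with $i-j$ in every class modulo $6$. At these points, $\Lc$ of any integral array is divisible by $d$. So every value of $h$ is divisible by every such $d$. Their least common multiple is at least $e^{s/K}>r^K$, and hence $h=0$.

{\it Step 4.} A Pascal array annihilated by $\Lc$ has the same ratios between a vertex and its parents as $C$ does. So $m_0z-\zeta=m_0\rho C$ for some $\rho\in\mathbb Q$, and
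$$m_0(\theta-\rho)C=m_0y+\zeta .$$
The right side is $O(r^K)$ on $Q'$. Since $C$ grows exponentially across $Q'$, the left side is $o(1)$ on a lower left subsquare of side $s/5$. If $\epsilon_2<1/(4m_0)$, the integral array $\zeta$ vanishes there, and $z=\rho C$.
\end{proof}

Put $N=N_r=2\lceil r^\gamma\rceil$.

\begin{claim}{Lemma 3.3}
There is $c_3>0$ with the following property. Suppose that $w\in\Kc$, $r\le|w|\le2r$, and $w$ is not $(4N,c_3)$-costly for $\theta$. Then there is $\rho\in\mathbb Q$ such that
$$\rho C(u)\in\Z\qquad\text{and}\qquad|\theta-\rho|C(u)\le1/4$$
for every ancestor $u$ of $w$ at depth at most $3N$ with $w-u\ge(\beta N,\beta N)$.
\end{claim}
\begin{proof}
Let $t_1=\lceil3/\gamma\rceil$ and $\epsilon=\min(\epsilon_2,2^{-2t_1-5})$. Run the chain from $w$. Call a vertex $u$ of even level {\it marked} if $\|\theta C(u)\|>\epsilon$. The probability of a kink at a marked vertex within $4N$ steps is at most $c_3/(1-\cos\pi\epsilon)$. The constants $K$ below do not depend on $c_3$. So, for small $c_3$, any lower bound $1/K$ for this probability is a contradiction.

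Since $N^2=o(r)$, the law of the first $4N$ steps is within a factor $1+o(1)$ of that of independent trials with parameter $\alpha(w)$. The local limit theorem gives two estimates. First, consider a vertex of even level, at depth between $\beta N/5$ and $4N$, and within $O(\sqrt N)$ of the segment from $w$ to $0$. The chain has a kink there with probability at least $1/(K\sqrt N)$. Second, given its present position, the chain visits a prescribed vertex $d$ levels lower with probability at most $K/\sqrt d$.

{\it Step 1: a square without marks.} Let $s=\lfloor\sqrt N\rfloor$. Place squares of side $s$ along the segment, with centres at depths between $\beta N/4$ and $\beta N/2$, spaced $5s$ levels apart. Their number is of order $\sqrt N$.

Suppose that each contains a marked vertex, and choose one in each. The expected number of kinks at the chosen vertices is at least $1/K$. Given that there is such a kink, the expected number is at most
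$$1+\sum_{k\le K\sqrt N}K/\sqrt{sk}\le K.$$
So such a kink has probability at least $1/K$, a contradiction.

Some square therefore has no marked vertex. By Pascal's rule, $\|\theta C\|\le2\epsilon$ on that square, apart from its lower and left edges. Lemma 3.2 provides $\rho$ and a subsquare. Let $u_*$ be the upper right corner of the subsquare. Then $|\theta-\rho|C\le2\epsilon$ at all ancestors of $u_*$, and these include the vertices in the statement.

{\it Step 2: integrality persists.} Let $d$ be the least depth at which $u_*$ has an ancestor with $\rho C\notin\Z$. Then $d\ge s/6$. Suppose that this row is at most $3N$ levels below $w$.

Adjacent entries in the row have integral sum. Hence
$$\rho C(u_*-(k,d-k))\equiv(-1)^k\eta\pmod1\qquad(0\le k\le d)$$
for some $\eta\notin\Z$. The identity $(i+j)C(i-1,j)=iC(i,j)$, applied in the row above, shows that $\|\eta\|\ge1/(2r)$.

Choose $t\in\{t_1,t_1+1\}$ so that depth $d+t$ below $u_*$ is an even level. Put
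$$b_k=(-1)^k\rho C(u_*-(k,d+t-k))\qquad(0\le k\le d+t).$$
By Pascal's rule, the $t$-th difference of $(b_k)$ is constant modulo $1$ and equals $\pm\eta$. So its $t$-th difference with step $k_0$ is $\pm k_0^t\eta$ modulo $1$.

Let $k_0$ be the least power of $2$ with $k_0^t\|\eta\|\ge2^{-t-1}$. Then $k_0^t\|\eta\|\le1/2$, and $k_0\le r^{1/t}=o(s)$. Among any $t+1$ indices in progression with step $k_0$, one has $\|b_k\|\ge2^{-2t-1}$. The corresponding vertex is marked.

This row contains all the indices within $\beta s/6$ of $\alpha(w)(d+t)$. So it has at least $s/K$ marked vertices within $O(\sqrt N)$ of the segment. A kink at one of them has probability at least $1/K$, a contradiction.
\end{proof}

\subsection*{Long stretches}

\begin{claim}{Lemma 3.4}
Let $w$ be an ancestor, at depth at most $r^{1/3}$, of a vertex in $\Kc$, and let $|w|\ge r$ and $1\le d\le r^{1/3}$. Suppose that $\rho\ne0$ and that $\rho C$ is integral along a descending path of $2d$ steps from $w$. Then $|\rho|C(w)\ge r^{d/4}$.
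\end{claim}
\begin{proof}
By induction on the depth, $\rho C$ is integral at all ancestors of $w$ at depth at most $2d$. Indeed, in each new row one entry is integral and adjacent entries have integral sum.

Let $(i,j)=w-(d,d)$. We have
$$\det\big[C(i+k,j+l)\big]_{0\le k,l\le d}=\prod_{k=0}^d\frac{k!\,(i+j+k)!}{(i+k)!\,(j+k)!}.$$
This follows from Vandermonde's formula, because $(i+j+k+l)!/(i+j+k)!$ is a monic polynomial of degree $l$ in $k$.

The $k$-th factor is positive and at most $C(w)(Kd/r)^k$. Since $\rho^{d+1}$ times the determinant is a nonzero integer, $|\rho|C(w)\ge(r/Kd)^{d/2}\ge r^{d/4}$.
\end{proof}

Put $r_k=r+2Nk$. We say that a descending path is {\it balanced at $r$} if $w_{r_k}-w_{r_k-N}\ge(\beta N,\beta N)$ for $2\le k\le N$.

\begin{claim}{Lemma 3.5}
Suppose that a descending path lies in $\Kc$ at the levels $r,r+2,\dots,r_N$ and is balanced at $r$. If
$$1\le|\theta-\theta'|C(w_r)\le r,$$
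then more than $2(\log r)^{3/2}$ of the vertices $w_{r_k}$, $2\le k\le N$, are $(4N,c_3)$-costly for $\theta$ or for $\theta'$.
\end{claim}
\begin{proof}
Suppose that no index $k\in(k_1,k_2]$ is costly for either frequency, where $1\le k_1<k_2\le N$. For each such $k$, Lemma 3.3 gives a rational number for $\theta$ which is valid along the path from level $r_k-N$ to level $r_k-3N$. Consecutive ranges share a vertex, at which $\rho C$ is the integer nearest to $\theta C$. So these rationals have one value $\rho$. In the same way we get $\rho'$ for $\theta'$.

Along the union of the ranges, $(\rho-\rho')C$ is an integer within $1/2$ of $(\theta-\theta')C$. In particular $\rho\ne\rho'$. Lemma 3.4, with $d=N(k_2-k_1)$, yields
$$r^{N(k_2-k_1)/4}\le2|\theta-\theta'|C(w_{r_{k_2}})\le2r\beta^{-2Nk_2}.$$
Hence $k_2-k_1\le Kk_2/\log r$.

Consequently each interval $(k,\,k(1+K/\log r)]$ with $\sqrt N\le k\le N/2$ contains a costly index. There are at least $(\log r)^2/K$ disjoint intervals of this kind.
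\end{proof}

\section*{\S4 Proof of the theorem}

The theorem will be deduced from the following statement.

\begin{claim}{$(\star)$}
Fix $M$. There are $A>0$ and numbers $\delta_L\to0$ with the following property. For each large $L$ and all sufficiently large $H$, every $v\in\W_M(H)$, with at most $n^{0.49}$ exceptions, satisfies
$$\int_E|F_v|^2\le\delta_L\Lambda\,C(v)$$
whenever $\Lambda\ge1$ and $E\subset\mathbb T$ is a measurable set, no two points of which are at a distance in $(\Lambda/H,\,n^A/H]$.
\end{claim}

\subsection*{Overview of the proof of $(\star)$}
For each $\theta\in E$ we split $B(v)$ along the descending chain, and stop when too many costly vertices have appeared in a short stretch. Stopping makes the product $\Pi$ small on average. By \S3, the frequencies which have not yet been stopped remain separated at the resolution of the current block, so the large sieve applies at every level. The frequencies which reach level $L$ are so sparse that the Rudin--Shapiro bound disposes of them.

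\subsection*{Proof of $(\star)$}
Let $v$ be non-exceptional in Lemma 3.1. Choose $\gamma\in(0,1/60]$, independently of $L$ and $H$, so that $n^{3\gamma}(1-c_2)^{J_1/2}\to0$. Let $L'\in\{L,L+1\}$ be an even level.

Given $\theta$ and a path from $v$, we say that an even level $r>L'$ {\it fails} in the following two cases.

(a) $4m\le|v|-r\le n^{3\gamma}$, and either $r$ is resonant or more than $J_1$ of the vertices $w_{r+4t}$, $1\le t\le m$, are $(4,c_2)$-costly for $\theta$.

(b) $|v|-r>n^{3\gamma}$, and either $w_r\notin\Kc$, or the path is not balanced at $r$, or more than $(\log r)^{3/2}$ of the vertices $w_{r_k}$, $2\le k\le N_r$, are $(4N_r,c_3)$-costly for $\theta$.

In case (b) we have $r_{N_r}\le|v|$, so the conditions make sense. Vertices at depth at most $n^{3\gamma}$ lie in $\Kc$ automatically.

Let $\tau=\tau(\theta)$ be the highest failing level, or $L'$ if there is none. This is a stopping time. For $r>L'$ put
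$$h_r=\sup_\theta\Ex\big(\Pi_r^21_{[\tau=r]}\big).$$
At depths below $4m$ we have $h_r=0$. In the range of (a), Lemmas 3.1 and 1.1(ii) give
$$h_r\le n^{-1/8}+(1-c_2)^{J_1}.$$
In the range of (b),
$$h_r\le2e^{-r/K}+2N_re^{-N_r/K}+2(1-c_3)^{(\log r)^{3/2}/2}.$$
Here the first term is Hoeffding's bound [H] for the hypergeometric variable $w_r$. The second is Chernoff's bound for an unbalanced stretch starting in $\Kc$. The third is Lemma 1.1(ii), applied separately to even and to odd $k$. Therefore
\begin{equation}
\lim_{L\to\infty}\ \limsup_{H\to\infty}\ \sum_{r>L'}\sqrt{h_r}=0,
\end{equation}
uniformly in $v$.

Fix a path and an even level $r$. Let $\Theta_r=\{\theta\in E:\tau(\theta)=r\}$. Put $\omega_r=1$ for $r>L'$, and $\omega_{L'}=\beta^2L$. We claim that, for $A$ large,
\begin{equation}
\theta,\theta'\in\Theta_r,\ \ \|\theta-\theta'\|\le\omega_r/C(w_r)\quad\Longrightarrow\quad\|\theta-\theta'\|\le\Lambda/H .
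\end{equation}

Suppose not, and choose real representatives with $\xi=\theta-\theta'=\|\theta-\theta'\|$, interchanging them if necessary. The hypothesis on $E$ gives $\xi>n^A/H$.

Let $s>r$ be the lowest even level with $\xi C(w_s)\ge1$. Then $\xi C(w_s)\le\beta^{-2}$, except possibly when $s=L'+2$, in which case $\xi C(w_s)\le L$. Each step above $s$ changes $C$ by a factor of at most $1/\beta$. So $|v|-s\ge4m$, provided that $A$ is large in terms of $p$.

No level $\ge s$ fails for $\theta$ or for $\theta'$. If $|v|-s\le n^{3\gamma}$, then (3) shows that $s$ is resonant, which is a contradiction. If $|v|-s>n^{3\gamma}$, then Lemma 3.5 is contradicted. This proves (6).

By (6) and Lemma 1.2, for $r>L'$ and every path,
$$\int_{\Theta_r}|A_{w_r}|^2\le14\Lambda/H .$$
Also by (6), the set $\Theta_{L'}$ has measure at most $K\Lambda C(w_{L'})/(LH)$. So (2) gives
$$\int_{\Theta_{L'}}|A_{w_{L'}}|^2\le K\Lambda/(LH).$$

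Put $h_{L'}=1$. Lemma 1.1(i) and the Cauchy--Schwarz inequality give
$$|A_v(\theta)|\le\sum_{r\ge L'}\sqrt{h_r}\;\Big(\Ex\big(1_{[\tau(\theta)=r]}|A_{w_r}(\theta)|^2\big)\Big)^{1/2}.$$
Take the norm in $L^2(E)$, and exchange the integral with the expectation. We obtain
$$\Big(\int_E|A_v|^2\Big)^{1/2}\le K\Big(\frac\Lambda H\Big)^{1/2}\Big(L^{-1/2}+\sum_{r>L'}\sqrt{h_r}\Big).$$
Since $C(v)\le e^MH$, statement $(\star)$ follows from (5).\qed

\subsection*{Proof that $(\star)$ implies the theorem}
Suppose that $T$ is of local rank one, with constant $a$. In what follows, $K$ depends only on $p$ and $a$. Two parameters will be chosen at the end: first a small $\kappa>0$, then a large $L$.

Apply the definition to a partition into long cylinders. Some level of the tower then has half its measure in one cylinder, so the height can be made as large as we wish. We obtain towers of measure at least $a$, with base $\Omega_0$ and arbitrarily large height $h$, and words $W\in\{\pm1\}^h$, such that
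$$\sum_{t<h}\int_{\Omega_0}|f_L\circ T^t-W_t|^2\,d\mu\le\kappa .$$
Let $H=\beta h/20$, and take $M$ from Lemma 2.1(iii) with $\delta=a/10$.

{\it Step 1: many blocks occur in $W$.} Discard the columns over those $x\in\Omega_0$ with $\sum_t|f_L(T^tx)-W_t|^2>10\kappa h/a$. They have measure at most $a/10$. Discard also the top and bottom tenths of the tower, and the exceptional set of Lemma 2.1(iii). What remains has measure at least $a/2$.

Each remaining point has a $v$-block inside its column, with $v\in\W_M$ and $H\le C(v)\le H/\beta$. By Lemma 2.1(ii), there is a set $S$ of at least $\sqrt n/K$ such vertices $v$ for which $B(v)$ occurs in $W$ with squared $\ell^2$ error at most $K\kappa H$. Fix one occurrence for each $v\in S$.

Choose $D$ with $(1-\beta)^D\le\beta^3/8$. Using Lemma 2.2, choose $M'$ so that $\W_{M'}$ contains $u+t\dd$ whenever $|t|\le\ell$ and $u$ is an ancestor at depth at most $D$ of a vertex in $\W_M$. We shall apply $(\star)$ with $M'$. Remove from $S$ the $O(n^{0.49})$ vertices having an exceptional ancestor at depth $D$.

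{\it Step 2: many near-periods on one interval.} By (1), the occurrence of $B(v)$ contains $B(u)B(u)$, where $u=v-(1,1)$ and $C(u)\ge\beta^2H$. Cut $[0,h)$ into intervals with lengths between $\beta^2H/4$ and $\beta^2H/3$. There are at most $K$ of them, and the first copy of $B(u)$ covers at least one.

Hence one interval $I_0$ is covered by the first copy of $B(u)$ for every $u$ in a set $S_1$ with $\#S_1\ge\sqrt n/K$. For these $u$,
\begin{equation}
\sum_{t\in I_0}|W_t-W_{t+C(u)}|^2\le K\kappa H .
\end{equation}

By Lemma 2.1(i), $\#S_1\ge\sigma\,\#\W_{M'}$, where $\sigma\in(0,1)$ depends only on $p$ and $a$. By averaging, some progression $\{u'+t\dd:0\le t<\kappa\ell\}$ with $u'\in\W_{M'}$ contains a set $S_2\subset S_1$ with $\#S_2\ge\sigma\kappa\ell$.

Fix $u_0\in S_2$ and put $d_u=C(u)-C(u_0)$. By Lemma 2.2, $|d_u|\le K\kappa H$ for $u\in S_2$.

The word $B(u_0+(1,1))$ splits into blocks of depth $D$, with lengths between $\beta^DH$ and $\beta^2H/8$. One of these blocks, say $B(v_*)$, occupies an interval $I\subset I_0$. The vertex $v_*$ is not exceptional in $(\star)$.

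Define $g_u(t)=W_{t+C(u)}1_I(t)$. By (7), each $g_u$ with $u\in S_2$ is within squared distance $K\kappa H$ of the copy of $B(v_*)$ on $I$. Also $g_u(t)=g_{u_0}(t+d_u)$ except at $2|d_u|$ points or fewer. Parseval's identity therefore gives
\begin{equation}
\int_{\mathbb T}|1-e(\theta d_u)|^2|F_{v_*}(\theta)|^2\,d\theta\le K\kappa\,C(v_*)\qquad(u\in S_2).
\end{equation}

{\it Step 3: a separated set of frequencies.} Let $\eta=\sigma/20$ and
$$E=\{\theta:\ \|\theta d_u\|\le\eta\text{ for at least two thirds of the }u\in S_2\}.$$
Averaging (8) over $u$ shows that $\int_{\mathbb T\setminus E}|F_{v_*}|^2\le K\kappa\eta^{-2}C(v_*)$. We now fix $\kappa$, in terms of $p$ and $a$ only, so that
\begin{equation}
\int_E|F_{v_*}|^2\ge\tfrac12C(v_*).
\end{equation}

Let $\Lambda$ be given by Lemma 2.3 for $M',\kappa,\eta$ and the exponent $A$ of $(\star)$. It does not depend on $L$.

If $\theta,\theta'\in E$ and $\xi=\|\theta-\theta'\|$, then $\|\xi C(u)-\xi C(u_0)\|\le2\eta$ for at least $\sigma\kappa\ell/3$ members $u$ of the progression. This number exceeds $5\eta\kappa\ell$, so $\xi H\notin[\Lambda,n^A]$. Thus $E$ satisfies the hypothesis of $(\star)$.

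Finally, choose $L$ with $\delta_L\Lambda<1/2$, and then take $h$ large. Statement $(\star)$ contradicts (9).\qed

\section*{\S5 Applications to factors and exchangeability}

\begin{claim}{Corollary 5.1}
For $0<p<1$, the system $(\Omega,\mu_p,T)$ is not a factor of any transformation of local rank one. In particular, it is not a factor of an ergodic interval exchange, or of a minimal subshift of at most linear complexity with an ergodic measure.
\end{claim}
\begin{proof}
The last argument of \S4 uses the tower only to produce the word $W$ and the set $S$. It applies unchanged to a tower in an extension, with $f_L$ and the cylinders pulled back. The two classes named have finite rank ([F1], [F2]).
\end{proof}

For the full shift on two symbols, the exchangeability transformation of [AS, \S5] is $(\Omega,\mu_{1/2},T)$. It is the first return map to $\Omega\times\{0\}$ of a random walk adic transformation over the dyadic odometer. The odometer has rank one. By the theorem, the return map is not even of local rank one, although it is loosely Bernoulli by [JR].

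\end{document}
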